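\documentclass[journal,final]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nb}{\mathcal{N}}

\begin{document}
\title{The Distance Exponent of Turbo-Like Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Turbo codes, repeat-accumulate codes and several families of LDPC codes are encoded by feeding each of $n$ message bits $k$ times to a finite-state machine. A random interleaver gives minimum distance about $n^{1-2/k}$, while the known upper bounds for $k\ge3$ leave room for a designed interleaver with a larger exponent. We show that there is no such interleaver. For fixed $k\ge2$ and a fixed number of states, the minimum distance satisfies
$$d=O\left(n^{1-2/k}\log n\right),$$
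even if the machine is nonlinear and time-varying. The bound is tight within a factor $(\log n)^{1-2/k}$. It follows that (1) random interleavers have the optimal distance exponent in parallel and in serial concatenation, and (2) structured LDPC codes of column weight $k$ have optimal exponent $1-2/k$, where the best previous upper bound was $1-1/(k-1)$.
\end{abstract}

\section{Introduction}
Turbo codes \cite{BGT} and repeat-accumulate codes \cite{DJM} owe their fast encoders to a common design. The message bits are copied, reordered by an interleaver, and read once by a machine with few states. The interleaver is the main freedom left to the designer, and it is natural to ask how much minimum distance the best interleaver can provide.

Let $n$ be the number of message bits and $k$ the number of copies. Kahale and Urbanke \cite{KU} found the distance exponent $1-2/k$ for randomly interleaved turbo codes with $k$ branches. For serial concatenation, the free distance of the outer code plays the role of $k$. For two convolutional branches, Breiling \cite{Br} proved that every interleaver gives $d=O(\log n)$. For general $k$, Bazzi, Mahdian and Spielman \cite{BMS} proved $d=O(n^{1-1/k})$ for arbitrary finite-state constituent encoders, and Perotti and Benedetto \cite{PB} obtained that exponent for serial concatenation. The same gap occurs for LDPC codes whose parity-check matrix consists of a weight-two circulant and columns of weight $k$. Tillich and Z\'emor \cite{TZ} showed that their distance is typically $\Omega(n^{1-2/k})$ and always $O(n^{1-1/k})$. Recently, Arnault, Gaborit, Rozendaal, Saussay and Z\'emor \cite{AGRSZ} lowered the upper bound for this family to $O(n^{1-1/(k-1)+\epsilon})$.

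Our main result closes the gap in the exponent for all these families. Whatever the interleaver and the finite-state machine,
$$d=O\left(n^{1-2/k}\log n\right).$$
For $k=3$, the exponents $2/3$ and $1/2$ above become $1/3$. For $k=2$, Breiling's bound extends to nonlinear encoders. We also show that for $k\ge3$ some interleavers reach $\Omega(n^{1-2/k}(\log n)^{2/k})$, and we determine the effect of the number of states of a linear encoder to the same accuracy. The exact power of the logarithm remains open for $k\ge3$.

The proof cuts the run of the machine into blocks and treats each block as a check node. For linear encoders, this reduces the problem to finding a small even cover in a hypergraph. The required even covers exist by the hypergraph Moore bound conjectured by Feige \cite{Fe}. The case needed here was proved for even $k$ by Naor and Verstra\"ete \cite{NV}, and the full conjecture by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}; see also \cite{SH}. We have not found this consequence of the Moore bound in the literature.

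For a general machine, the effect of flipping a bit depends on the other bits, and even covers no longer suffice. We therefore prove a Moore bound for arbitrary nonlinear checks. We use a variant of the Kikuchi graph \cite{WEM}, the pairing of hyperedges from \cite{GKM}, \cite{HKM}, and the dimension count and ball growth of \cite{BKNPW}. The new step is to build the graph over the whole message space and to cut it by a random slice, on which the nonlinear checks behave like parity checks.

Section \ref{sec:con} describes the encoders and their Tanner graphs. Section \ref{sec:bounds} states the results and works out an easy special case. The general proof occupies Section \ref{sec:proof}, and Section \ref{sec:end} lists what remains open. The lower bound is proved in the Appendix.

\section{Constructions}
\label{sec:con}
We write $[n]=\{1,\ldots,n\}$, $e_i$ for the $i$-th unit vector of $\F_2^n$, and $d_H$ for Hamming distance. The base of $\log$ is 2. Throughout, $n,k,M,Q\ge2$ are integers.

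\subsection{Finite-state encoders}
A {\it $(k,M)$-encoder} with $n$ message bits and $N$ steps has a set of $M$ states and a fixed initial state $s_0$. Step $t$ has a window $W_t\subseteq[n]$, and each $i\in[n]$ belongs to at most $k$ windows. On a message $x\in\F_2^n$, the encoder computes
$$s_t=f_t(s_{t-1},x|_{W_t}),\qquad c_t(x)=o_t(s_{t-1},x|_{W_t})$$
for $t=1,\ldots,N$. The functions $f_t$ and $o_t$ and the output alphabet are arbitrary. With $c(x)=(c_1(x),\ldots,c_N(x))$, the minimum distance is
$$d=\min_{x\ne x'}\big(d_H(x,x')+d_H(c(x),c(x'))\big).$$
Thus the message is transmitted along with the outputs. Omitting it, or puncturing, can only reduce the distance. If each output symbol consists of at most $r$ bits, the binary distance is at most $rd$. The encoder is {\it linear} if its states form a vector space over $\F_2$ and every $f_t$ is linear.

\begin{example}
\label{ex:par}
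A parallel concatenation of $k$ machines with $M$ states each is a $(k,M)$-encoder. The branches are run one after another, each reading the message in the order given by its interleaver. The first step of a branch ignores the incoming state. This takes $N=kn$ steps, and any termination steps can be added with empty windows. An {\it accumulator} is the two-state machine that adds its input bit to its state and outputs the new state.
\end{example}

\subsection{Block graph of an encoder}
We use Tanner graphs with nonlinear checks. Such a graph has bit nodes $[n]$ and a set $Z$ of check nodes. Each $z\in Z$ carries a function $h_z:\F_2^n\to[Q]$ that depends only on the bits adjacent to $z$. We call these {\it $Q$-valued checks}. The set of checks adjacent to bit $i$ is $\Nb(i)$. A {\it collision of weight $w$} is a pair $x\ne x'$ with $d_H(x,x')=w$ and $h_z(x)=h_z(x')$ for all $z\in Z$.

Divide the steps of a $(k,M)$-encoder into $m$ consecutive, possibly empty, blocks of length at most $\ell$. The {\it block graph} has one check node for each block, adjacent to the bits in the windows of that block. The value $h_z(x)$ is the whole map that takes the state entering block $z$ to the state leaving it, when the message is $x$. Bit nodes have degree at most $k$, and we can take $Q=M^M$.

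\begin{prop}
\label{prop:block}
If $x,x'$ is a collision of weight $w$ in the block graph, then the two messages lead to the same final state, and
$$d_H(x,x')+d_H(c(x),c(x'))\le w(1+k\ell).$$
\end{prop}
\begin{IEEEproof}
The two runs start in the same state, and each block applies the same map to both. Hence they agree at every block boundary. A block adjacent to none of the $w$ differing bits has the same entering state and the same inputs in both runs, so it has the same outputs. At most $kw$ other blocks remain.
\end{IEEEproof}

\subsection{Prelude}
The exponent $1-1/k$ comes from looking for two runs that differ in only $k$ blocks. We recall the argument of \cite{BMS}, since it will turn out to be sharp when the number of states is large.

\begin{prop}
\label{prop:prelude}
Let $u=\lfloor k\log M\rfloor+1$, and let $m\ge1$ be an integer with $um^k\le n$. Then every $(k,M)$-encoder has $d\le u+k\lceil N/m\rceil$.
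\end{prop}
\begin{IEEEproof}
Take $m$ blocks of length at most $\lceil N/m\rceil$. Assign to each bit a $k$-tuple of blocks that includes all its neighbors. Some $u$ bits receive the same tuple. Set all other bits to zero. Since $2^u>M^k$, two settings of the $u$ bits produce the same state at the end of every block of the tuple. By induction along the blocks, the two runs agree at all boundaries, and their outputs agree outside the tuple.
\end{IEEEproof}

We will allow the runs to differ in $O(\log n)$ blocks. In return, the number of blocks can grow from about $n^{1/k}$ to about $n^{2/k}$.

\subsection{Layered graphs}
A Tanner graph is {\it $(k,b)$-layered} if its checks are partitioned into layers $Z_1,\ldots,Z_k$ of size $b$, and each bit $i$ has exactly one neighbor $z_\beta(i)$ in each layer $Z_\beta$. For $A\subseteq[k]$, put
$$\Nb_A(i)=\{z_\beta(i):\beta\in A\}.$$

\begin{prop}
\label{prop:layer}
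Consider a Tanner graph with $n$ bits of degree at most $k$ and $m$ checks, all $Q$-valued. There is a $(k,m+1)$-layered graph with $Q$-valued checks and at least $e^{-k}n$ bits, each of whose collisions gives a collision of the same weight in the original graph.
\end{prop}
\begin{IEEEproof}
Assign the checks independently and uniformly to $k$ layers. The neighbors of a given bit fall in distinct layers with probability at least $k!/k^k\ge e^{-k}$. Fix an assignment in which at least $e^{-k}n$ bits have this property. Set the other bits to zero and delete them. To each layer add a check with a constant function, and join it to the bits that have no neighbor in that layer. Then fill the layer to size $m+1$ with isolated constant checks. A collision of the new graph, extended by zeros, is a collision of the original graph.
\end{IEEEproof}

\section{Distance Bounds}
\label{sec:bounds}
We can now state the upper bound in full.

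\begin{thm}
\label{thm:main}
Every $(k,M)$-encoder with $n$ message bits and $N$ steps has
$$d\le 8\left(1+k\left\lceil 4000\,K N n^{-2/k}\right\rceil\right)\log n,$$
where $K=M^{6M}$. For a linear encoder, one can take $K=64M$.
\end{thm}

It will be deduced from the following nonlinear Moore bound.

\begin{thm}
\label{thm:moore}
Consider a Tanner graph with $n$ bits of degree at most $k$ and $m$ checks, all $Q$-valued. If
$$1\le m\le \frac{n^{2/k}}{2000\,Q^6},$$
then there is a collision of weight at most $8\log n$.
\end{thm}

The next theorem shows that little can be gained over Theorem \ref{thm:main}. Let $D_k(n,M)$ be the largest minimum distance of a parallel concatenation of $k$ linear machines with at most $M$ states, where $N=kn$.

\begin{thm}
\label{thm:tight}
Fix $k\ge3$, and put $\theta=(\log n/n)^{1/k}$. There are constants $a_k,C_k>0$ such that, for all large $n$ and all powers of two $2\le M\le n$,
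\begin{align*}
D_k(n,M)&\ge a_k\,n\min\{M\theta^2,\ \theta\},\\
D_k(n,M)&\le C_k\,n\min\{M\theta^2(\log n)^{1-2/k},\ \theta\}.
\end{align*}
For $M=2$, the lower bound is attained with $k$ accumulators.
\end{thm}

So, up to a logarithmic factor, the best distance grows linearly with the number of states until $M$ is about $n^{1/k}$. For $1/\theta\le M\le n$, the two bounds agree within a constant factor.

\subsection{Illustrative proof}
For four accumulators, the bound needs only a short cycle in a graph. The device of splitting the neighbors of a bit into two halves is the one used for even covers in \cite{NV}.

\begin{thm}
\label{thm:weak}
A parallel concatenation of four accumulators has $d=O(\sqrt n\log n)$.
\end{thm}
\begin{IEEEproof}
Let $n\ge4$, and divide each branch into $b=\lfloor\sqrt n/2\rfloor$ blocks of length at most $\lceil n/b\rceil$. The block graph is $(4,b)$-layered, and $h_z(x)$ is determined by the parity of the bits adjacent to $z$.

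Form a bipartite multigraph with sides $Z_1\times Z_2$ and $Z_3\times Z_4$. For each bit $i$, join $(z_1(i),z_2(i))$ to $(z_3(i),z_4(i))$. There are $n$ edges and $2b^2\le n/2$ vertices, so some subgraph has minimum degree at least 3. Breadth-first search in this subgraph finds a cycle of length at most $2\log(2b^2)+2\le2\log n$. Every vertex meets an even number of edges of the cycle, and so every check is adjacent to an even number of its bits. The indicator vector of these bits collides with the zero vector. Now apply Proposition \ref{prop:block}.
\end{IEEEproof}

This proof relies on two special features: $k$ is even, and any two flips in a block cancel. In the general proof we flip bits in pairs, and we record the current message as part of each vertex.

\section{Proof of Main Result}
\label{sec:proof}
Until Section \ref{sec:final}, we work with a $(k,b)$-layered Tanner graph with $n$ bits and $Q$-valued checks, where $b\ge2$. We construct an auxiliary graph, find a dense part of it by averaging, and show that balls in this part double in size until they contain a collision.

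\subsection{Exchange graph}
Let $[k]$ be the disjoint union of $T$, $A$ and $B$, where $s=|A|+|B|$ satisfies $1\le s\le k-1$. An {\it $L$-grouping} is a family of disjoint sets of bits, called groups, with the following properties.
\begin{enumerate}
\item All bits $i$ of a group have the same $\Nb_T(i)$.
\item Within a group, at most $L$ bits have any given value of $\Nb_A(i)$, and at most $L$ bits have any given value of $\Nb_B(i)$.
\end{enumerate}
If $B$ is empty, the second property says that groups have at most $L$ elements. Put
\begin{equation}
\label{eq:P}
P=\sum_{g}\left(\frac{|g|^2}{Q^k}-|g|\right),
\end{equation}
where the sum is over all groups.

A {\it label} is a set consisting of one check from each layer $Z_\beta$ with $\beta\in A\cup B$. There are $b^s$ labels. An ordered pair of bits defines the label
$$S(i,j)=\Nb_A(i)\cup\Nb_B(j).$$
The {\it type} of bit $i$ at $y\in\F_2^n$ is
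$$\big(h_{z_1(i)}(y+e_i),\ldots,h_{z_k(i)}(y+e_i)\big)\in[Q]^k.$$

The {\it exchange graph} $X$ has a vertex $(x,S)$ for every $x\in\F_2^n$ and every label $S$. For every $y\in\F_2^n$, every group $g$, and every unordered pair of distinct bits $i,j\in g$ with the same type at $y$, it has an edge of color $g$ joining
$$(y+e_i,\,S(i,j))\quad\text{and}\quad(y+e_j,\,S(j,i)).$$
There are no loops. Parallel edges are allowed and are counted with multiplicity.

\begin{example}
Let $k=3$, $A=\{1\}$, $T=\{2\}$ and $B=\{3\}$. Suppose that $i$ and $j$ lie in one group, have neighbors $(p,z,r)$ and $(p',z,r')$, and have the same type at $y$. Then $(y+e_i,\{p,r'\})$ is joined to $(y+e_j,\{p',r\})$. The common check $z$ sees both flips, but its value is the same at the two ends because the types agree.
\end{example}

\begin{prop}
\label{prop:edges}
The exchange graph has the following properties.
\begin{enumerate}
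\item[(a)] If an edge arising from bits $i,j$ joins $(x,S)$ to $(x',S')$, then $x+x'=e_i+e_j$ and $S\triangle S'=\Nb(i)\triangle\Nb(j)$.
\item[(b)] For such an edge, $h_z(x)=h_z(x')$ whenever $z\notin S\triangle S'$.
\item[(c)] Each vertex meets at most $L^2$ edges of each color.
\item[(d)] There are at least $2^{n-1}P$ edges.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
(a) In a layer of $T$, the two bits have the same neighbor, and the labels have no element. In any other layer, one of $S,S'$ has the neighbor of $i$ and the other has the neighbor of $j$.

(b) By (a), $z$ is adjacent to neither bit or to both. In the first case, $h_z$ does not depend on the flipped bits. In the second, $h_z(y+e_i)=h_z(y+e_j)$ because the types agree.

(c) An edge of color $g$ at $(x,S)$ is specified by an ordered pair $i,j\in g$ with $S(i,j)=S$, since then $y=x+e_i$. The label $S$ prescribes $\Nb_A(i)$ and $\Nb_B(j)$. This leaves at most $L$ choices for each bit.

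(d) Fix $y$ and $g$. There are at most $Q^k$ types. By the Cauchy--Schwarz inequality, at least $|g|^2/Q^k-|g|$ ordered pairs of distinct bits of $g$ have equal types. Sum over $y$ and $g$, and divide by two.
\end{IEEEproof}

\subsection{Slices}
For $\sigma,\tau\in[Q]^Z$, the {\it slice} $X_{\sigma,\tau}$ is the subgraph induced by the vertices $(x,S)$ that satisfy
\begin{equation}
\label{eq:slice}
h_z(x)=\begin{cases}\tau_z,& z\in S,\\ \sigma_z,& z\notin S.\end{cases}
\end{equation}
Within a slice, the label determines the values of all checks. Therefore, two distinct vertices of a slice with the same label give a collision.

\begin{lem}
\label{lem:dense}
Suppose that
\begin{equation}
\label{eq:need}
P\ge 8sL^2Q^{2s}b^s.
\end{equation}
Then some slice has a nonempty induced subgraph of minimum degree at least $4sL^2$.
\end{lem}
\begin{IEEEproof}
Choose all entries of $\sigma$ and $\tau$ independently and uniformly. A given vertex lies in the slice with probability $Q^{-|Z|}$, so the expected number of vertices is $2^nb^sQ^{-|Z|}$.

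Consider an edge joining $(x,S)$ to $(x',S')$. For $z\notin S\triangle S'$, its ends impose the same condition in (\ref{eq:slice}), by Proposition \ref{prop:edges}(b). For $z\in S\triangle S'$, one end prescribes $\sigma_z$ and the other prescribes $\tau_z$. Hence the edge lies in the slice with probability
$$Q^{-|Z|-|S\triangle S'|}\ge Q^{-|Z|-2s}.$$
By Proposition \ref{prop:edges}(d) and (\ref{eq:need}), the expected number of edges is at least $4sL^2$ times the expected number of vertices. So some nonempty slice has at least $4sL^2$ times as many edges as vertices.

Take a smallest nonempty induced subgraph of this slice with the same property. It has at least two vertices. Deleting a vertex of degree less than $4sL^2$ would preserve the property, so there is no such vertex.
\end{IEEEproof}

\subsection{Sets with distinct labels}
Let $e(U)$ be the number of edges of $X$ with both ends in $U$. The next lemma is the polynomial-method density bound of \cite{BKNPW}, applied to the exchange graph. We include its proof.

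\begin{lem}
\label{lem:sparse}
Let $U$ be a set of vertices in one connected component of $X$, no two of which have the same label. Then $e(U)\le sL^2|U|$.
\end{lem}
\begin{IEEEproof}
For each check $z$, Proposition \ref{prop:edges}(a) shows that
$$\mathbf 1[z\in S]+\sum_{i:\,z\in\Nb(i)}x_i\ \in\F_2$$
has the same value at both ends of every edge. So, on the component, $\mathbf 1[z\in S]$ is an affine function of $x$.

Let $(x_0,S_0)\in U$. All labels have size $s$, and the labels in $U$ are distinct. Thus $\prod_{z\in S_0}\mathbf 1[z\in S]$ is the indicator function of $(x_0,S_0)$ on $U$. It is a polynomial of degree at most $s$ in $x$. Consequently, the monomials of degree at most $s$ span all functions $U\to\F_2$. Choose a basis of $|U|$ such monomials, and let $\mu_g$ count those that contain a variable from group $g$. As the groups are disjoint,
\begin{equation}
\label{eq:mu}
\sum_g\mu_g\le s|U|.
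\end{equation}

Let $X_g$ be the graph on $U$ formed by the edges of color $g$, and let $\kappa_g$ be its number of components. These edges change only variables in $g$. Hence the $|U|-\mu_g$ basis monomials without such variables are constant on each component of $X_g$. They are linearly independent, so $|U|-\mu_g\le\kappa_g$.

By Proposition \ref{prop:edges}(c), a component of $X_g$ with $v\ge2$ vertices has at most $L^2v/2\le L^2(v-1)$ edges. A component with one vertex has none. Therefore $X_g$ has at most $L^2(|U|-\kappa_g)\le L^2\mu_g$ edges. Summing over $g$ and using (\ref{eq:mu}) proves the lemma.
\end{IEEEproof}

\begin{lem}
\label{lem:grow}
If some $L$-grouping satisfies (\ref{eq:need}), then there is a collision of weight at most $4k\log b$.
\end{lem}
\begin{IEEEproof}
Take the subgraph given by Lemma \ref{lem:dense}. Let $U_r$ be the ball of radius $r$ in this subgraph around a fixed vertex, and put $R=\lfloor s\log b\rfloor+1$.

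Suppose that the labels in $U_R$ are distinct. For $r<R$, every edge of the subgraph that meets $U_r$ lies within $U_{r+1}$. By Lemma \ref{lem:sparse},
$$4sL^2|U_r|\le 2e(U_{r+1})\le 2sL^2|U_{r+1}|.$$
Then $|U_R|\ge2^R>b^s$, which exceeds the number of labels.

So $U_R$ contains two distinct vertices $(x,S)$ and $(x',S)$. By (\ref{eq:slice}), the pair $x,x'$ is a collision. The two vertices are joined by a path of at most $2R$ edges, and each edge flips two bits. Since $s\le k-1$ and $b\ge2$, the weight is at most $4R\le4k\log b$.
\end{IEEEproof}

\subsection{Choice of groups}
It remains to find a grouping that satisfies (\ref{eq:need}). We use a simple form of the greedy decomposition in \cite{GKM}, \cite{HKM}.

\begin{lem}
\label{lem:group}
If $n\ge64kQ^{3k}b^{k/2}$, then the layered graph has a collision of weight at most $4k\log b$.
\end{lem}
\begin{IEEEproof}
Put $L=2Q^k$, $q=\lfloor k/2\rfloor$, and
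$$T_1=\{1,\ldots,k-q\},\qquad T_2=\{q+1,\ldots,k\}.$$
As long as some $L$ remaining bits have the same $\Nb_{T_1}$ or the same $\Nb_{T_2}$, remove them as a group. In each of the following cases we verify (\ref{eq:need}), and Lemma \ref{lem:grow} completes the proof.

\noindent\textit{Case} 1: At least $n/2$ bits are removed.

For one $T\in\{T_1,T_2\}$, the groups with a common $\Nb_T$ contain at least $n/4$ bits. They form an $L$-grouping with $A=[k]\setminus T$, $B=\emptyset$ and $s=q$. Each contributes $L^2/Q^k-L=L$ to (\ref{eq:P}). Hence
\begin{align*}
P\ge n/4&\ge16kQ^{3k}b^{k/2}\\
&\ge32qQ^{2k+2q}b^q=8sL^2Q^{2s}b^s.
\end{align*}

\noindent\textit{Case} 2: The number $n_0$ of remaining bits exceeds $n/2$.

Fewer than $L$ of these bits share any value of $\Nb_{T_1}$, so $n/2<Lb^{k-q}$. For even $k$, this contradicts the hypothesis. Thus $k=2q+1$. Take
$$A=\{1,\ldots,q\},\quad T=\{q+1\},\quad B=\{q+2,\ldots,k\},$$
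and divide the remaining bits into at most $b$ groups according to their neighbor in layer $q+1$. Since $A\cup T=T_1$ and $T\cup B=T_2$, this is an $L$-grouping with $s=k-1$. Using the Cauchy--Schwarz inequality and $n_0\ge2bQ^k$, we get
\begin{align*}
P&\ge\frac{n_0^2}{bQ^k}-n_0\ge\frac{n_0^2}{2bQ^k}\ge\frac{n^2}{8bQ^k}\\
&\ge512k^2Q^{5k}b^{k-1}.
\end{align*}
The right side of (\ref{eq:need}) is $32(k-1)Q^{4k-2}b^{k-1}$, which is smaller.
\end{IEEEproof}

\subsection{Final proof and consequences}
\label{sec:final}
\begin{IEEEproof}[Proof of Theorem \ref{thm:moore}]
Put $b=m+1\le2m$. The hypothesis gives $n\ge(1000\,Q^6b)^{k/2}$. Since $1000/e^2>135$, the layered graph of Proposition \ref{prop:layer} has at least
$$e^{-k}n\ge135^{k/2}Q^{3k}b^{k/2}\ge64kQ^{3k}b^{k/2}$$
bits. Lemma \ref{lem:group} gives a collision of weight at most $4k\log b$. This is at most $8\log n$, because $b^{k/2}\le n$.
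\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $m=\lfloor n^{2/k}/(2000K)\rfloor$. If $m=0$, the claimed bound is at least $N+1$, and it holds because we may flip a single bit. Otherwise $m\ge n^{2/k}/(4000K)$, and we divide the steps into $m$ blocks of length at most
$$\ell=\lceil 4000\,KNn^{-2/k}\rceil.$$
By Proposition \ref{prop:block}, it suffices to find a collision of weight at most $8\log n$ in the block graph. For a general encoder, apply Theorem \ref{thm:moore} with $Q=M^M$, so that $Q^6=K$.

For a linear encoder, block $z$ acts on a state $\xi$ by
$$\xi\mapsto F_z\xi+\sum_{i:\,z\in\Nb(i)}x_iv_{z,i},$$
where the matrix $F_z$ and the vectors $v_{z,i}$ do not depend on $x$. Replace $z$ by $M$ checks $(z,v)$, one for each state vector $v$. The check $(z,v)$ computes the parity of those bits $i$ adjacent to $z$ that have $v_{z,i}=v$. Bit degrees are unchanged, and the new checks determine the action of every block. There are $mM\le n^{2/k}/(2000\cdot2^6)$ new checks, so Theorem \ref{thm:moore} with $Q=2$ gives the required collision.
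\end{IEEEproof}

The first upper bound in Theorem \ref{thm:tight} is the linear case of Theorem \ref{thm:main} with $N=kn$. The second follows from Proposition \ref{prop:prelude} with $m=\lfloor(n/u)^{1/k}\rfloor$, since $u=O(\log n)$ when $M\le n$. We now specialize Theorem \ref{thm:main} to the families from the Introduction.

\begin{cor}
\label{cor:fam}
Fix $k\ge2$. In each of the following families, a code of length $\Lambda$ has minimum distance $O(\Lambda^{1-2/k}\log\Lambda)$.
\begin{enumerate}
\item[(a)] Parallel concatenations of $k$ finite-state machines, with any interleavers.
\item[(b)] Serial concatenations of a fixed binary convolutional code of free distance $k$, any interleaver, and a finite-state machine. These include repeat-accumulate codes with repetition factor $k$.
\item[(c)] Binary codes with parity-check matrix $[C\,|\,H]$, where $C$ is the circulant given by $(Cy)_t=y_t+y_{t-1}$, and $H$ has columns of weight at most $k$ and no zero row.
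\end{enumerate}
In (a) and (b), the number of states and the numbers of bits read and written per step are fixed.
\end{cor}
\begin{IEEEproof}
Part (a) follows from Example \ref{ex:par}.

For (b), choose $n=\Theta(\Lambda)$ shifts of an outer codeword of weight $k$ that have disjoint supports. Restrict the outer code to their span, and regard the $n$ coefficients as the message. Each coefficient affects at most $k$ steps of the inner machine, so Theorem \ref{thm:main} applies with $N=O(n)$.

For (c), let $H$ have $N$ rows and $n$ columns. Then $N\le kn$ and $\Lambda=N+n=\Theta(n)$. Consider the linear $(k,2)$-encoder with $s_0=0$ and $c_t(x)=s_t=s_{t-1}+(Hx)_t$. For large $n$, the proof of Theorem \ref{thm:main} gives messages $x\ne x'$ that meet the distance bound and, by Proposition \ref{prop:block}, have the same final state. Put $y=c(x)+c(x')$. Since $y_N=0$, we have $Cy=H(x+x')$. Thus $(y,x+x')$ is a nonzero codeword of the stated weight.
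\end{IEEEproof}

The exponent in the corollary is attained by random choices \cite{KU}, \cite{TZ}. For two branches, the order $\log\Lambda$ is also attained; see, for example, \cite{BZ}.

\section{Conclusion}
\label{sec:end}
A finite-state encoder of linear length that reads each message bit at most $k$ times has minimum distance $O(n^{1-2/k}\log n)$. Neither a designed interleaver nor a nonlinear or time-varying machine improves on the exponent of randomly interleaved accumulators. For linear machines, the larger exponent $1-1/k$ is reached precisely when the number of states grows to about $n^{1/k}$.

Two finer questions are left open. For $k\ge3$ and a fixed number of states, the factor multiplying $n^{1-2/k}$ lies between $(\log n)^{2/k}$ and $\log n$, and we do not know its order. For nonlinear machines, the constant $M^{6M}$ gives the exponent $1-2/k$ when $M=o(\log n/\log\log n)$. We do not know whether it can be replaced by $O(M)$, as it can for linear machines.

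\appendices
\section{Lower bound in Theorem \ref{thm:tight}}
We use a first-moment computation of the kind in \cite{KU}, followed by the deletion of a few message bits. Replace $M$ by the largest power of two not exceeding $\min\{M,1/\theta\}$, which is at least 2 for large $n$. This changes the claimed bound by a factor of at most two. It now suffices to find an encoder with $d=\Omega(nM\theta^2)$. Put
$$\delta=\frac{M}{240}\left(\frac{\ln n}{8n}\right)^{2/k},\qquad R=\lceil n^{1/4}\rceil,$$
and let $n'=n+R\le2n$. Note that $\delta M\le M^2\theta^2\le1$.

Build $k$ independent branches on $n'$ message bits. A branch has a uniformly random permutation $\pi$ of $[n']$ and independent, uniformly random nonzero vectors $v_1,\ldots,v_{n'}$ in $\F_2^{\log M}$. It starts from $s_0=0$ and outputs
$$s_t=s_{t-1}+x_{\pi(t)}v_t.$$
For $M=2$, this is an accumulator. Call $x$ {\it light} in a branch if at most $\delta n'$ of the outputs are nonzero.

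\begin{prop}
\label{prop:light}
A fixed message of weight $w\ge1$ is light in a given branch with probability at most $(240\,\delta/M)^{w/2}$.
\end{prop}
\begin{IEEEproof}
The times $t_1<\cdots<t_w$ at which the branch reads a one form a uniformly random $w$-subset of $[n']$. Put $t_{w+1}=n'+1$. The positive gaps $\gamma_j=t_{j+1}-t_j$, for $j\in[w]$, determine this subset. Let $J=\{j\in[w]:s_{t_j}=0\}$. The number of nonzero outputs is $\sum_{j\notin J}\gamma_j$.

The set $J$ is independent of the gaps. It contains neither 1 nor two consecutive integers, so $|J|\le w/2$. Given the earlier states, the probability that $s_{t_j}=0$ is at most $1/(M-1)\le2/M$. Hence $J$ equals a given set of size $a$ with probability at most $(2/M)^a$.

Fix such a set. For a light message, the $w-a$ gaps outside it sum to at most $\lfloor\delta n'\rfloor$, and the $a$ gaps inside it sum to at most $n'$. The probability of this event is at most
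\begin{align*}
\frac{\binom{\lfloor\delta n'\rfloor}{w-a}\binom{n'}{a}}{\binom{n'}{w}}
&\le\delta^{w-a}\frac{w^w}{(w-a)!\,a!}\\
&\le(2e)^w\delta^{w-a}.
\end{align*}
Since $\delta M\le1$ and $a\le w/2$,
$$(2/M)^a\delta^{w-a}\le(2\delta/M)^{w/2}.$$
Summing over at most $2^w$ sets bounds the probability by $(32e^2\delta/M)^{w/2}$, and $32e^2<240$.
\end{IEEEproof}

By Proposition \ref{prop:light}, the expected number of nonzero messages that are light in all $k$ branches is at most
$$\sum_{w\ge1}\frac{(n')^w}{w!}\left(\frac{240\,\delta}{M}\right)^{kw/2}
\le\exp\left(\frac{n'\ln n}{8n}\right)\le n^{1/4}.$$
Fix branches for which there are at most $R$ such messages. Choose a set of exactly $R$ bits that meets the support of each of them. Set these bits to zero, and remove from every branch the $R$ steps that read them. The removed steps did not change the state, so all other outputs are unaffected.

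We obtain a parallel concatenation of $k$ linear machines on $n$ message bits, and its outputs are linear in the message. Every nonzero message has more than $\delta n'-R$ nonzero outputs in some branch. Since $k\ge3$, we have $\delta n=\Omega(n^{1/3})$, and so $R\le\delta n/2$ for large $n$. Therefore $d\ge\delta n/2=\Omega(nM\theta^2)$, which completes the proof of Theorem \ref{thm:tight}.

\end{document}
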